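\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{parskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title[Modules over special multiserial algebras]
{A short proof that modules over special multiserial algebras are multiserial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Green
and Schroll that every finitely generated module over a special multiserial
algebra is multiserial. We construct the required uniserial submodules directly,
by lifting simple submodules along paths of greatest possible length. The
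construction works over any field and does not need the module to be finitely
generated.
\end{abstract}
\maketitle

\section{Introduction}

Special biserial algebras are among the best understood algebras given by a
quiver with relations. Skowro\'nski and Waschb\"usch proved that they are
biserial \cite{SW}, and their finite dimensional indecomposable modules have
been classified \cite{WW, BR}. Their definition consists of two conditions. One
says that a nonzero path of positive length can be continued by at most one
arrow at each end, and the other bounds the number of arrows at a vertex.

The algebras satisfying the first condition are the \emph{special multiserial}
algebras of von H\"ohne and Waschb\"usch \cite{VHW}. They include the Brauer
configuration algebras \cite{GS2} and the almost gentle algebras. For later work
on them see, for example, \cite{S, D, CX}, and for an overview see \cite{GS3}.
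Most of these algebras are wild, so no classification of their modules can be
expected. Nevertheless, Green and Schroll showed in \cite[Theorem A]{GS1} that
their finitely generated modules are \emph{multiserial}: the radical is a sum of
uniserial submodules, any two of which meet in a module of length at most one.

In this paper we give a simpler proof of their theorem, which also removes the
hypothesis of finite generation.

\textbf{Theorem A.} \textit{Every module over a special multiserial algebra,
over an arbitrary field, is multiserial. For a finitely generated module,
finitely many uniserial submodules suffice.}

\textbf{Corollary.} \textit{Special multiserial algebras are multiserial, and
special biserial algebras are biserial.}

To our knowledge, the only earlier proof is the one in \cite{GS1}. It considers
exact sequences $0\to L\to\bigoplus_i U_i\to\rad(M)\to 0$ with $U_i$ uniserial
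and minimizes the length of $L$. Among these sequences it then minimizes the
support of an element of $L\setminus\soc(L)$, and it shows by changes of
generators that no such element exists.

We start from the socle instead, and write the uniserial modules down. For each
arrow $c$ and each simple submodule $S\subseteq Mc$, we lift $S$ along the
longest possible path ending in $c$. Any two of the resulting modules meet
correctly, because a submodule of length two determines both $S$ and $c$. That
they generate the radical follows by induction, with one subtraction in the
inductive step. No exact sequences, supports or changes of generating set are
needed, and we use no structure theory beyond Nakayama's lemma.

The model for this argument is the classical construction of a Jordan basis for
a nilpotent operator, in which vectors of the kernel are lifted as far as
possible. Two elementary facts that we use, and prove again, appear in
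\cite{GS1}. Modules of the form $maA$, with $a$ an arrow, are uniserial
\cite[Lemma 2.7]{GS1}, the case of $aA$ going back to \cite{VHW}, and nonzero
paths with the same last arrow are comparable \cite[Lemma 2.9]{GS1}. Our
subtraction is of the same kind as the substitution in \cite[Lemma 2.10]{GS1}.
The simplification comes from the choice of the uniserial modules.

The paper is organized as follows. In Section~\ref{sec-modules} we recall the
definitions and prove Theorem A and its corollary. We end the section with a
refinement, not needed for Theorem A, which shows that $\rad(M/\soc(M))$ is
always a direct sum of uniserial modules.

\section{Modules over special multiserial algebras}\label{sec-modules}

Let $K$ be a field. We write $KQ/I$ for the quotient of the path algebra of a
finite quiver $Q$ by an admissible ideal $I$. Paths are composed from left to
right, and $\ell(p)$ is the length of a path $p$. Modules need not be finitely
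generated. A module is \emph{uniserial} if its submodules form a chain.

\begin{definition}
A module $M$ is \emph{multiserial} if $\rad(M)=\sum_i U_i$ for a family of
uniserial submodules $U_i$ such that $U_i\cap U_j$ is zero or simple whenever
$i\ne j$. An algebra is \emph{multiserial} if its left and right regular modules
are multiserial.
\end{definition}

\begin{definition}[\cite{VHW, GS1}]
A finite dimensional $K$-algebra is \emph{special multiserial} if it is Morita
equivalent to some $KQ/I$ satisfying the following condition.
\begin{itemize}
\item[(M)] For each arrow $a$, at most one arrow $b$ satisfies $ab\notin I$, and
at most one arrow $c$ satisfies $ca\notin I$.
\end{itemize}
\end{definition}

If, in addition, at most two arrows start and at most two arrows end at each
vertex, the algebra is \emph{special biserial}. An algebra is \emph{biserial} if
the radical of each indecomposable projective module, left or right, is a sum of
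at most two uniserial modules whose intersection is zero or simple.

We can now state our main result.

\begin{thm}\label{thm-main}
Let $A$ be a special multiserial $K$-algebra and let $M$ be a left or right
$A$-module. Then $M$ is multiserial. If $M$ is finitely generated, the family of
uniserial submodules can be taken to be finite.
\end{thm}

\begin{cor}[\cite{GS1, SW}]
Special multiserial algebras are multiserial, and special biserial algebras are
biserial.
\end{cor}

\begin{proof}
For the first claim take $M=A$. For the second, let $P$ be an indecomposable
projective module and write $\rad(P)=\sum_i U_i$ as in Theorem~\ref{thm-main}.
The module $\rad(P)/\rad^2(P)$ has length at most two, and the image of each
$U_i$ in it is zero or simple. So at most two of the $U_i$ are needed to
generate it, and these generate $\rad(P)$ by Nakayama's lemma.
\end{proof}

Before proving Theorem~\ref{thm-main}, we fix some notation and prove one lemma.
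A Morita equivalence preserves submodule lattices and finite generation, and (M)
passes to the opposite algebra. We therefore assume from now on that $A=KQ/I$
satisfies (M) and that $M$ is a right $A$-module. The radical $J$ of $A$ is
nilpotent and is generated by the arrows, so
\[
\rad(M)=MJ=\sum_{b\in Q_1}Mb,\qquad \soc(M)=\{x\in M\mid xJ=0\},
\]
where $Q_1$ is the set of arrows. For a path $p$, we write $Mp$ for the subspace
$\{mp\mid m\in M\}$. Simple $A$-modules are one dimensional.

By (M), each arrow of a path not in $I$ determines the arrow after it and the
arrow before it. This gives the following.
\begin{itemize}
\item[($*$)] Let $p,q\notin I$ be paths with $\ell(p)\ge\ell(q)\ge1$. If they
have the same first arrow, then $p=qr$ for some path $r$. If they have the same
last arrow, then $p=rq$ for some path $r$.
\end{itemize}

\begin{lemma}\label{lem-chain}
Let $p=a_1\cdots a_n$ be a path of length $n\ge1$, and let $m\in M$ be such that
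$0\ne mp\in\soc(M)$. Then $U=ma_1A$ is uniserial of length $n$, with socle
$Kmp$. If $n\ge2$, then $a_n$ is the only arrow that does not annihilate the
submodule of $U$ of length two.
\end{lemma}

\begin{proof}
Put $x_i=ma_1\cdots a_i$ for $1\le i\le n$. If $i<n$, then $x_ia_{i+1}=x_{i+1}$,
and by (M) every other arrow annihilates $x_i$, since $a_ia_{i+1}\notin I$.
Every arrow annihilates $x_n$, and each trivial path fixes or annihilates each
$x_i$. Hence $UJ^{i-1}$ is spanned by $x_i,\dots,x_n$, and $UJ^n=0$. Since
$x_n\ne0$, it follows that $U$ has $n$ nonzero radical layers, each of dimension
one. So $U$ is uniserial with basis $x_1,\dots,x_n$. Its socle is $Kx_n$, and
for $n\ge 2$ its submodule of length two is $Kx_{n-1}+Kx_n$. The last claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Consider all pairs $(c,S)$, where $c$ is an arrow and $S$ is a simple submodule
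of $M$ contained in $Mc$. For each pair, let $p$ be a longest path ending in $c$
such that $S\subseteq Mp$. Choose $m\in M$ with $S=Kmp$, and set
\[
U(c,S)=maA,\quad\text{where $a$ is the first arrow of $p$.}
\]
By Lemma~\ref{lem-chain}, this is a uniserial submodule of $\rad(M)$ with socle
$S$. We show that the modules $U(c,S)$ have the two required properties.

\emph{Intersections.} If $U(c,S)\cap U(c',S')$ is neither zero nor simple, it
contains a submodule $W$ of length two. Then $S=\soc(W)=S'$. By
Lemma~\ref{lem-chain}, each of $c$ and $c'$ is the only arrow that does not
annihilate $W$. So $(c,S)=(c',S')$.

\emph{Generation.} Let $R$ be the sum of the $U(c,S)$. We must show that
$yb\in R$ for every $y\in M$ and every arrow $b$. Suppose that $yb\ne0$, and let
$q$ be a longest path beginning with $b$ such that $yq\ne0$. We use induction on
$\ell(q)$.

Let $c$ be the last arrow of $q$. Every arrow annihilates $yq$, so $S=Kyq$ is a
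simple submodule, and $S\subseteq Mq\subseteq Mc$. Let $p$ and $m$ be the path
and the element chosen for $(c,S)$. After rescaling $m$, we have $mp=yq$. The
choice of $p$ gives $\ell(p)\ge\ell(q)$, so $p=rq$ for some path $r$, by ($*$).
Put $y'=y-mr$. Then
\[
y'q=0\qquad\text{and}\qquad yb=y'b+mrb.
\]
Since $rb$ is an initial subpath of $p$ of positive length, $mrb$ lies in
$U(c,S)$. Since $y'q=0$, it follows from ($*$) that every path $q'$ beginning
with $b$ and satisfying $y'q'\ne0$ is shorter than $q$. So either $y'b=0$, or
$y'b\in R$ by induction. In both cases $yb\in R$. Thus $R=\rad(M)$.

Finally, if $M$ is finitely generated, then it is finite dimensional, and
finitely many of the $U(c,S)$ already have sum $\rad(M)$.
\end{proof}

\begin{example}
Let $M=A=K\langle a,b\rangle/(ab,\,ba,\,a^2-b^2)$. The only simple submodule is
$S=Ka^2=Kb^2$, so the pairs are $(a,S)$ and $(b,S)$. Their paths are $a^2$ and
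$b^2$, and with $m=1$ we obtain $U(a,S)=aA$ and $U(b,S)=bA$. These modules meet
in $S$, and both are needed to generate $\rad(A)$.
\end{example}

\subsection*{A refinement of the construction}
The family used above is usually redundant. Replacing the set of all simple
submodules by a suitable basis gives a sharper statement. For indecomposable
projective modules over Brauer configuration algebras, the direct sum
decomposition below is contained in \cite[Theorem 3.10]{GS2}.

\begin{prop}
The uniserial modules $U_i$ in Theorem~\ref{thm-main} can be chosen so that the
sum of subspaces $\sum_iU_ic$ is direct for every arrow $c$. For such a choice,
the kernel of $\bigoplus_iU_i\to\rad(M)$ is semisimple, and
\[
\rad\bigl(M/\soc(M)\bigr)\cong\bigoplus_i U_i/\soc(U_i).
\]
\end{prop}

\begin{proof}
Fix an arrow $c$. By ($*$), the subspaces $Mp\cap\soc(M)$, where $p$ runs over
the paths ending in $c$, form a finite chain. Choose a basis $B_c$ of
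$Mc\cap\soc(M)$ that contains a basis of each of them. Let $(U_i)$ be the
subfamily consisting of the modules $U(c,Kz)$ with $c\in Q_1$ and $z\in B_c$.

This subfamily still generates $\rad(M)$. Indeed, in the generation step above
we can write $yq=\sum_z\lambda_zz$, a finite sum over $z\in B_c\cap Mq$ with
$\lambda_z\in K$. For each such $z$, the path chosen for $(c,Kz)$ has the form
$r_zq$, and the chosen element $m_z$ can be scaled so that $m_zr_zq=z$. The same
induction then applies with $y'=y-\sum_z\lambda_zm_zr_z$.

Now suppose that $\sum_iu_i=0$ is a finite sum with $u_i\in U_ic$ not all zero.
Let $d$ be a longest path, possibly trivial, such that some $u_id$ is nonzero,
and let $c'$ be the last arrow of $cd$. Then $u_id\in\soc(U_i)\cap U_ic'$ for
all $i$. In the notation of the proof of Lemma~\ref{lem-chain}, the space
$U_ic'$ is spanned by the basis vectors $x_j$ with $j\ge2$ and $a_j=c'$, while
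$\soc(U_i)=Kx_n$. So $u_id\ne0$ forces $a_n=c'$. In that case the index $i$ is
$(c',Kz)$ for some $z\in B_{c'}$, and $u_id$ is a multiple of $z$. Hence
$\sum_iu_id=0$ is a nontrivial linear relation among the elements of $B_{c'}$, a
contradiction. So $\sum_iU_ic$ is direct.

Finally, suppose that $\sum_iv_i\in\soc(M)$ with $v_i\in U_i$. For each arrow
$c$ we have $\sum_iv_ic=0$, and therefore $v_ic=0$ for all $i$. Thus
$v_i\in\soc(U_i)$ for all $i$. This proves both remaining claims, since
$\rad(M/\soc(M))$ is the image of $\rad(M)$ in $M/\soc(M)$.
\end{proof}

\end{document}
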